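\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hn}{\hat{\mathfrak{n}}}
\newcommand{\hd}{\hat{\mathfrak{d}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[The center at roots of unity and the analytic loop group]{The center at roots of unity and the analytic loop group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

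\begin{abstract}
De Concini, Hernandez and Reshetikhin identified a large central subalgebra of a quantum affine algebra at an odd root of unity, as a Poisson Hopf algebra, with the coordinate ring of the Poisson dual of the analytic loop group. We give a short proof of their theorem. It rests on the fact that such an algebra is determined by its cotangent Lie algebra and by the coproducts of a set of Poisson generators. The proof needs no Frobenius morphism, no determination of the full center and no tables of brackets in rank two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Glie$ be a complex simple Lie algebra and $\epsilon$ a root of unity of odd order $\ell$. In the specialization $\U_\epsilon(\Glie)$ of De Concini and Kac \cite{dck}, the $\ell$-th powers of the root vectors and of the Cartan generators generate a central Hopf subalgebra. This subalgebra has a Poisson bracket, and its spectrum is the Poisson dual of a group with Lie algebra $\Glie$ \cite{dckp, dcp}. Much of the representation theory of $\U_\epsilon(\Glie)$ is governed by this Poisson group.

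The quantum affine algebra $\U_\epsilon(\hg)$ has a similar central subalgebra $Z_\epsilon$, in which some imaginary root vectors also occur. For trivial central charge its spectrum was described by Beck and Kac \cite{bk}. For arbitrary central charge, De Concini, Hernandez and Reshetikhin introduced the analytic loop group and its Poisson dual $H$, and proved the following geometric realization \cite[Theorem 7.1]{dhr}:
$$Z_\epsilon\simeq \CC[H]\quad\text{as Poisson Hopf algebras.}$$

Their proof starts from the determination of the center \cite{bk, da2}. It passes to $q=1$ by a Frobenius isomorphism, which rests on \cite{bk, lu}. The brackets of the coordinates on $H$ are then computed for $GL_1$ and, with generating series, for $SL_2$. The general case is reduced to these two and to the finite types of rank two. Another method, due to Gavarini \cite{ga1} in finite type (see also \cite{ta, ltv}), uses the Drinfeld pairing between integral forms and the quantum Frobenius morphism; these tools are developed for affine algebras in \cite{ga2}. Pairings of integral forms also replace the reduction to rank two in the work of Andruskiewitsch, Angiono and Yakimov \cite{aay} on finite root systems.

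The purpose of this paper is to prove the theorem without any of these tools. The steps are the following.

\begin{itemize}
\item A Poisson Hopf algebra with cotangent Lie algebra $\hg$ and with Poisson generators of Chevalley type is unique up to isomorphism (Proposition \ref{unique}). This follows from Taylor's formula.

\item The Poisson subalgebra $P$ of the center generated by the $\ell$-th powers of the Chevalley generators is such an algebra (Proposition \ref{quantum}), and so is $\CC[H]$ (Proposition \ref{geom}). On $H$ the bracket is computed only to first order at the identity.

\item The generators of $Z_\epsilon$ lie in $P$ and their differentials span $\hg$. Hence $P=Z_\epsilon$ (Theorem \ref{main}).
\end{itemize}

In particular we prove, rather than assume, that $Z_\epsilon$ is closed under the bracket and the coproduct. The odd integer $\ell\geq 3$ is only required to be prime to the symmetrizing integers. The further conditions of \cite[Corollary 2.1]{bk}, such as $\gcd(\ell,n+1)=1$ in type $A_n$, play no role. Apart from the Serre presentation of $\hg$, we quote only standard facts at generic $q$: the triangular decomposition, the commutation formula in rank one, the braid group action, Beck's construction of the Drinfeld generators, and the PBW basis of $\U_q(\hat{\mathfrak{sl}}_2)$.

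Several ideas come from earlier work. Proposition \ref{unique} is an algebraic variant of Drinfeld's principle that a Poisson group is controlled by its Lie bialgebra \cite{dr}. Cotangent Lie bialgebras are used to recognize dual groups in \cite{gg, aay}. That the $\ell$-th powers of the Chevalley generators are Poisson generators is known \cite{dckp, dhr}; here it is taken as the starting point. Lemma \ref{rankone} goes back to \cite{dck, dckp}. The identities (\ref{higher}) are forms of Lusztig's higher order Serre relations \cite{lu}, and the leading term argument of Section \ref{sltwo} is in the spirit of \cite[Section 2]{bk}.

Section \ref{basic} contains the uniqueness statement. Sections \ref{qaa} and \ref{loop} check its hypotheses for $P$ and for $\CC[H]$. Section \ref{sltwo} deals with the imaginary root vectors, and the theorem is proved in Section \ref{real}. We end with some comments in Section \ref{conc}.

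\section{Preliminary notions}\label{basic}

\subsection{Affine Lie algebras}\label{lie}

Let $n$ be the rank of $\Glie$ and let
$$\hg=\Glie[z^{\pm1}]\oplus\CC c\oplus\CC z\partial_z=\hn_-\oplus\hd\oplus\hn_+$$
be the affine Lie algebra. It has Cartan matrix $(C_{i,j})$, simple roots $\alpha_0,\dots,\alpha_n$, root lattice $Q$ with positive cone $Q_+$, and basic imaginary root $\delta$. The invariant form is normalized by $(\alpha_i,\alpha_j)=r_iC_{i,j}$, where the $r_i$ are relatively prime positive integers. We use it to identify $\hd^*$ with $\hd$. Choose $\xi_i^\pm\in\hg_{\pm\alpha_i}$ with $(\xi_i^+,\xi_i^-)=1$.

By \cite[Theorems 7.4 and 9.11]{kac}, $\hg$ is generated by the abelian Lie algebra $\hd$ and the $\xi_i^\pm$, with defining relations
\begin{equation}\label{serre}
\begin{gathered}
{}[\mu,\xi_i^\pm]=\pm(\mu,\alpha_i)\xi_i^\pm\quad(\mu\in\hd),\qquad [\xi_i^+,\xi_j^-]=\delta_{i,j}\alpha_i,\\
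(\ad\xi_i^\pm)^{1-C_{i,j}}\xi_j^\pm=0\quad(i\neq j),
\end{gathered}
\end{equation}
and every nonzero ideal of $\hg$ has nonzero intersection with $\hd$. The real root spaces are lines. For $r\neq0$, the space $\hg_{r\delta}$ is the direct sum of the $n$ lines $[\hg_{\alpha_i},\hg_{r\delta-\alpha_i}]$, $1\leq i\leq n$.

We fix a lattice $X$, spanned by a basis of $\hd^*$, which contains $Q$ and $\delta/2$ and satisfies $(X,Q)\subset\ZZ$. It will index the Cartan generators of the quantum algebra and the characters of the torus of $H$.

\subsection{The cotangent Lie algebra}

A Poisson Hopf algebra is a commutative Hopf algebra $R$ with a Poisson bracket for which $\Delta$ is a Poisson morphism. Let $\varepsilon$ be the counit and $\mm$ its kernel. For $u\in R$ let $\dd u$ be the class of $u-\varepsilon(u)$ in $\mm/\mm^2$. Applying $\varepsilon\otimes\varepsilon$ to $\Delta\{u,v\}=\{\Delta u,\Delta v\}$ gives $\varepsilon\{u,v\}=0$. So $\mm/\mm^2$ is a Lie algebra, the \emph{cotangent Lie algebra} of $R$, and
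\begin{equation}\label{diff}
\dd(uv)=\varepsilon(u)\dd v+\varepsilon(v)\dd u,\qquad \dd\{u,v\}=[\dd u,\dd v].
\end{equation}

By a \emph{triangular decomposition} of $R$ we mean a decomposition of algebras
$$R=R^-\otimes\CC[X]\otimes R^+$$
of the following kind. The middle factor is the group algebra of $X$, with basis $(k_\mu)$, and $\varepsilon(k_\mu)=1$. The algebra $R^\pm$ is graded by $\pm Q_+$, its part of degree $0$ is $\CC$, and $\varepsilon$ vanishes on the sum $\mm_\pm$ of its other homogeneous parts.

\begin{lem}\label{tri} Suppose that $R$ has a triangular decomposition. Then:

(i) $\bigcap_N\mm^N=0$;

(ii) $\mm/\mm^2=\mm_-/\mm_-^2\oplus(\CC\otimes_\ZZ X)\oplus\mm_+/\mm_+^2$, where $\mu\in X$ corresponds to $\dd k_\mu$;

(iii) any family of homogeneous elements of $\mm_\pm$ whose differentials span $\dd R^\pm$ generates the algebra $R^\pm$.
\end{lem}

\begin{proof}
Grade $R=\bigoplus_{s\geq0}R_s$ by the sum of the absolute values of the heights in $R^-$ and $R^+$, and put $\mm_0=\mm\cap\CC[X]$. The ideal $\mm^N$ is graded, and for $N\geq s$ its part of degree $s$ lies in $\mm_0^{N-s}R_s$. As $R_s$ is a free $\CC[X]$-module and $\bigcap_N\mm_0^N=0$, we get (i). Statement (ii) is the formula for the cotangent space of a product. By (ii), a family as in (iii) spans $\mm_\pm$ modulo $\mm_\pm^2$, and (iii) follows by induction on the height.
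\end{proof}

\subsection{A uniqueness statement}

\begin{defi} A Chevalley system in a Poisson Hopf algebra $R$ is a family of elements $e_i,f_i$ ($0\leq i\leq n$), $k_\mu$ ($\mu\in X$) with the following properties.

(C1) We have $\Delta k_\mu=k_\mu\otimes k_\mu$ and
$$\Delta e_i=e_i\otimes1+k_{\alpha_i}\otimes e_i,\qquad \Delta f_i=f_i\otimes k_{-\alpha_i}+1\otimes f_i.$$

(C2) The Poisson algebra $R$ is $Q$-graded, with $e_i,f_i,k_\mu$ of degrees $\alpha_i,-\alpha_i,0$. It has a triangular decomposition in which $R^+$ (resp. $R^-$) is the Poisson subalgebra generated by the $e_i$ (resp. the $f_i$).

(C3) The assignment $\xi_i^+\mapsto\dd e_i$, $\xi_i^-\mapsto\dd f_i$, $\mu\mapsto2\,\dd k_\mu$ defines an isomorphism of Lie algebras $\hg\to\mm/\mm^2$.
\end{defi}

\begin{prop}\label{unique} Let $R,R'$ be Poisson Hopf algebras with Chevalley systems. There is a unique isomorphism of Poisson Hopf algebras $R\to R'$ which matches the two systems.
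\end{prop}

\begin{proof}
By (C3) we may regard $\dd$ as a map to $\hg$. For $N\geq1$ let $\Delta^{(N)}:R\to R^{\otimes N}$ be the iterated coproduct, and consider the Taylor coefficient
$$\tau_N=\dd^{\otimes N}\circ\Delta^{(N)}:R\longrightarrow\hg^{\otimes N}.$$
We claim that an element killed by $\varepsilon$ and by all the $\tau_N$ is zero. Let $\mathfrak M$ be the augmentation ideal of $R^{\otimes N}$. The map $\dd^{\otimes N}$ kills $\mathfrak M^{N+1}$, and for $u\in\mm$ we have $\Delta^{(N)}u\equiv\sum 1\otimes\cdots\otimes u\otimes\cdots\otimes1$ modulo $\mathfrak M^2$. Hence
$$\tau_N(u_1\cdots u_N)=\sum_{w\in\Sigma_N}\dd u_{w(1)}\otimes\cdots\otimes\dd u_{w(N)}\qquad(u_1,\dots,u_N\in\mm).$$
So for $u\in\mm^N$ the multiplication $(\mm/\mm^2)^{\otimes N}\to\mm^N/\mm^{N+1}$ sends $\tau_N(u)$ to the class of $N!\,u$. The claim now follows from Lemma \ref{tri}(i). It holds for $R'$ as well.

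Let $\mathcal F$ be the free Poisson algebra on symbols $e_i,f_i,k_\mu$. By (C2) we have surjective Poisson morphisms $p:\mathcal F\to R$ and $p':\mathcal F\to R'$. The formulas (C1) define a Poisson morphism $\Delta:\mathcal F\to\mathcal F\otimes\mathcal F$, and $p,p'$ commute with $\Delta$. The equalities $\varepsilon p=\varepsilon p'$ and $\dd p=\dd p'$ hold on the generators, hence on $\mathcal F$ by (\ref{diff}). Therefore
$$\tau_N\,p=(\dd p)^{\otimes N}\Delta^{(N)}=(\dd p')^{\otimes N}\Delta^{(N)}=\tau_N\,p'.$$
By the claim, $p$ and $p'$ have the same kernel. The resulting Poisson isomorphism $R\to R'$ commutes with $\Delta$ and $\varepsilon$, and so with the antipode. Uniqueness follows from (C2).
\end{proof}

\section{Quantum affine algebras at roots of unity}\label{qaa}

\subsection{Definitions}\label{defs}

Put $q_i=q^{r_i}$. A subscript $i$ on a quantum integer, factorial or binomial coefficient means that it is taken at $q_i$. The $\CC(q)$-algebra $\U_q=\U_q(\hg)$ is generated by $E_i,F_i$ ($0\leq i\leq n$) and a copy $(K_\mu)$ of the group $X$. Its relations are the quantum Serre relations and
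$$K_\mu E_iK_{-\mu}=q^{(\mu,\alpha_i)}E_i,\quad K_\mu F_iK_{-\mu}=q^{-(\mu,\alpha_i)}F_i,\quad [E_i,F_j]=\delta_{i,j}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}}.$$
It is graded by weights in $Q$. It is a Hopf algebra in which the $K_\mu$ are grouplike and
$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i.$$
We set $\Gamma=K_{\delta/2}$ and
$$\partial_i(u)=E_iu-K_{\alpha_i}uK_{-\alpha_i}E_i,\qquad \partial_i^{(N)}=\partial_i^N/[N]_i!.$$
The Serre relations for the $E_i$ read $\partial_i^{1-C_{i,j}}(E_j)=0$ ($i\neq j$).

Let $\epsilon$ be a primitive $\ell$-th root of unity, where $\ell\geq3$ is odd and prime to the $r_i$. Then $\ell>-C_{i,j}$ for all $i,j$, and both $\epsilon_i=\epsilon^{r_i}$ and $\epsilon_i^2$ have order $\ell$. Let $A\subset\CC(q)$ be the local ring at $q=\epsilon$. Its maximal ideal is generated by
$$\hbar=\ell(q^\ell-q^{-\ell}).$$
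Let $\U_A$ be the $A$-subalgebra generated by the $E_i,F_i,K_\mu$, and $\U_\epsilon=\U_A/\hbar\,\U_A$. A superscript $+$ (resp. $-$) denotes the subalgebra generated by the $E_i$ (resp. the $F_i$). We use the following facts from \cite{lu, be1, be2}.

\medskip

(a) We have $\U_q=\U_q^-\otimes\CC(q)[X]\otimes\U_q^+$. The same then holds for $\U_A$ and $\U_\epsilon$, because $q_i-q_i^{-1}$ is a unit of $A$ and the weight spaces of $\U_A^\pm$ are finitely generated and torsion free, hence free.

(b) If $X$ is stable under the Weyl group, there are automorphisms $T_i$ of $\U_q$ with
$$T_iK_\mu=K_{s_i\mu},\qquad T_iE_i=-F_iK_{\alpha_i},\qquad T_iE_j=(-1)^{C_{i,j}}\partial_i^{(-C_{i,j})}(E_j)\quad(j\neq i).$$
They commute with the anti-automorphism $\Omega$ which exchanges $E_j$ and $F_j$ and inverts $K_\mu$ and $q$. Moreover $T_i^{-1}=\sigma T_i\sigma$, where $\sigma$ is the anti-automorphism which fixes $E_j,F_j,q$ and inverts $K_\mu$. As $\ell>-C_{i,j}$, the $T_i^{\pm1}$ preserve $\U_A$.

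(c) For each positive real root $\beta$, the root vector $x_\beta$ is an element of $\U_A^+$ of weight $\beta$ of the form $T(E_j)$, where $T$ is a product of operators $T_i^{\pm1}$. Any such choice will do. The imaginary Drinfeld generators $h_{i,r}$ ($1\leq i\leq n$, $r>0$) are such that $\eta_{i,r}=\Gamma^rh_{i,r}$ is an element of $\U_A^+$ of weight $r\delta$. One sets $x_{-\beta}=\Omega(x_\beta)$ and $h_{i,-r}=\Omega(h_{i,r})$.

\begin{defi}\label{defz} $Z_\epsilon$ is the subalgebra of $\U_\epsilon$ generated by the $x_\beta^\ell$ ($\beta$ a real root), the $h_{i,r\ell}$ ($1\leq i\leq n$, $r\neq0$) and the $K_\mu^\ell$ ($\mu\in X$).
\end{defi}

Multiplying the root vectors by factors $\pm q^sK_\mu$ does not change $Z_\epsilon$.

\begin{rem} The algebra of \cite{dhr} corresponds to the lattice with basis $\alpha_1,\dots,\alpha_n$, $\delta/2$, $\lambda$, where $(\lambda,\alpha_i)=-2\delta_{i,0}$. Its Cartan generators are the $K_{\alpha_i}$, $\Gamma$ and $\Lambda=K_\lambda$. The list of generators of $Z_\epsilon$ in \cite[Section 3.3]{dhr} has $\Gamma^{\pm2\ell}$, but the Frobenius isomorphism stated there requires $\Gamma^{\pm\ell}\in Z_\epsilon$, as in Definition \ref{defz}.
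\end{rem}

\subsection{A Poisson subalgebra of the center}

The center of $\U_\epsilon$ has the Poisson bracket $\{u,v\}=\hbar^{-1}[\tilde u,\tilde v]\bmod\hbar$, where $\tilde u,\tilde v\in\U_A$ are lifts of $u,v$. An element of weight $\ell\nu$ will be said to have \emph{degree} $\nu$. In $\U_\epsilon$ we put
$$e_i=(\epsilon_i-\epsilon_i^{-1})^\ell E_i^\ell,\qquad f_i=r_i^{-1}(\epsilon_i-\epsilon_i^{-1})^\ell F_i^\ell,\qquad k_\mu=K_\mu^\ell.$$
The map $\Omega$ induces an anti-isomorphism $\U_{\epsilon^{-1}}\to\U_\epsilon$ which preserves the bracket and the counit. Since $\epsilon$ is arbitrary, each statement on the $e_i$ has a counterpart for the $f_i$, which we use without a separate proof.

\begin{lem}\label{rankone} The elements $e_i,f_i,k_\mu$ are central and satisfy (C1). For $u$ central of degree $\nu$ we have
\begin{equation}\label{brackets}
\{k_\mu,u\}=\tfrac12(\mu,\nu)k_\mu u,\qquad \{e_i,f_j\}=\delta_{i,j}(k_{\alpha_i}-k_{-\alpha_i}).
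\end{equation}
\end{lem}

\begin{proof}
For $u\in\U_A$ of weight $\gamma$, the $q$-binomial formula gives
$$\partial_i^\ell(u)=\sum_{s=0}^\ell(-1)^sq_i^{s(\ell-1)}q^{s(\alpha_i,\gamma)}\qb{\ell}{s}_iE_i^{\ell-s}uE_i^s.$$
The binomial coefficients with $0<s<\ell$ vanish at $\epsilon$, so
\begin{equation}\label{adl}
\partial_i^\ell(u)=[E_i^\ell,u]+\hbar\sum_{s=1}^\ell c_sE_i^{\ell-s}uE_i^s\qquad\text{with }c_s\in A.
\end{equation}
By the Serre relations, $E_i^\ell$ therefore commutes with the $E_j$ in $\U_\epsilon$. It commutes with the $K_\mu$, and with the $F_j$ because $[E_i^\ell,F_i]\in[\ell]_i\,\U_A$. So $e_i$ is central, and clearly so is $k_\mu$. The vanishing of the same binomial coefficients gives (C1).

The first bracket holds because $(q^{\ell^2m}-1)/\hbar$ specializes to $m/2$. For the second we may assume $i=j$, and we use the formula \cite[Lemma 1.7]{ja}
$$[E_i^\ell,F_i^\ell]=\sum_{t=1}^\ell\qb{\ell}{t}_i^2[t]_i!\;F_i^{\ell-t}\Big(\prod_{s=1}^t\frac{q_i^{s+t-2\ell}K_{\alpha_i}-q_i^{2\ell-s-t}K_{-\alpha_i}}{q_i-q_i^{-1}}\Big)E_i^{\ell-t}.$$
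The terms with $t<\ell$ are divisible by $\hbar^2$. For $t=\ell$ the product specializes to $(\epsilon_i-\epsilon_i^{-1})^{-\ell}(k_{\alpha_i}-k_{-\alpha_i})$. Finally $[\ell]_i!/\hbar$ specializes to $r_i(\epsilon_i-\epsilon_i^{-1})^{-\ell}$, since $\prod_{s=1}^{\ell-1}(\epsilon_i^s-\epsilon_i^{-s})=\ell$.
\end{proof}

Let $P$ be the Poisson subalgebra of the center generated by the $e_i,f_i,k_\mu$. The coproduct is defined over $A$ and preserves commutators. So $\Delta\{u,v\}=\{\Delta u,\Delta v\}$ whenever $u,v\in P$ have their coproducts in $P\otimes P$. Similarly the antipode reverses brackets. Hence by (C1), $P$ is a Hopf subalgebra of $\U_\epsilon$ and a Poisson Hopf algebra. In this section $\mm$ and $\dd$ refer to $P$.

Let $P^+\subset\U_\epsilon^+$ (resp. $P^-\subset\U_\epsilon^-$) be the Poisson subalgebra generated by the $e_i$ (resp. the $f_i$). These two algebras do not depend on $X$. Let $P^0$ be the span of the $k_\mu$.

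\begin{lem}\label{string} Let $i\neq j$ and $a=-C_{i,j}$. Then $(\ad\dd e_i)^{a+1}\dd e_j=0$, and the image of $(\partial_i^{(a)}E_j)^\ell$ in $\U_\epsilon$ lies in $P^+$.
\end{lem}

\begin{proof}
Write $q^*$ for unspecified powers of $q$. For homogeneous $u,v$ we have the Leibniz rule $\partial_i^{(N)}(uv)=\sum_sq^*\,\partial_i^{(s)}(u)\,\partial_i^{(N-s)}(v)$. Since $\partial_i^{(s)}E_j=0$ for $s>a$, it gives
\begin{equation}\label{higher}
\partial_i^{(a\ell)}(E_j^\ell)=q^*(\partial_i^{(a)}E_j)^\ell,\qquad \partial_i^{(a\ell+\ell)}(E_j^\ell)=0.
\end{equation}
Let $\tilde u\in\U_A$ be homogeneous, with central image $u$. By (\ref{adl}), $\hbar^{-1}\partial_i^\ell(\tilde u)$ lies in $\U_A$ and its image is $\{E_i^\ell,u\}+\kappa E_i^\ell u$ for some $\kappa\in\CC$. By induction on $m$, the element $\hbar^{-m}\partial_i^{m\ell}(E_j^\ell)$ lies in $\U_A$, its image $u_m$ lies in $P^+\cap\mm$, and
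$$\dd u_m=(\ad\dd(E_i^\ell))^m\,\dd(E_j^\ell).$$
Now $[m\ell]_i!/\hbar^m$ is a unit of $A$. So (\ref{higher}) says that $u_{a+1}=0$ and that $u_a$ is a nonzero multiple of the image of $(\partial_i^{(a)}E_j)^\ell$.
\end{proof}

\begin{prop}\label{quantum} The $e_i,f_i,k_\mu$ form a Chevalley system in $P$.
\end{prop}

\begin{proof}
By (\ref{brackets}), $P^-P^0$ is a Poisson subalgebra which contains the $\{e_i,f_j\}$. As $\{e_i,\cdot\}$ is a derivation of both the product and the bracket, we get $\{e_i,P^-\}\subset P^-P^0$. Likewise $\{f_i,P^+\}\subset P^0P^+$. So the algebra $V=P^-P^0P^+$ is stable under the bracket with each of $e_i,f_i,k_\mu$. The elements $u\in V$ with $\{u,V\}\subset V$ form a Poisson subalgebra, hence $V=P$. With (a), this proves (C2).

By (\ref{brackets}) and Lemma \ref{string}, the elements $\dd e_i,\dd f_i,2\,\dd k_\mu$ satisfy the relations (\ref{serre}). We get a morphism $\hg\to\mm/\mm^2$, which is surjective by (\ref{diff}). It is injective on $\hd$ by Lemma \ref{tri}(ii), and so it is injective. This proves (C3).
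\end{proof}

From now on we identify $\mm/\mm^2$ with $\hg$. This respects degrees, and $\dd P^\pm=\hn_\pm$.

\begin{lem}\label{realroots} For any root vector $x_\beta\in\U_A^+$ as in (c), we have $x_\beta^\ell\in P^+$, and $\dd(x_\beta^\ell)$ spans $\hg_\beta$.
\end{lem}

\begin{proof}
The statement only involves $P^+$, so we may assume that $X$ is stable under the Weyl group. Then $T_i$ acts on the center by a Poisson automorphism which preserves $\varepsilon$. By (b) and Lemma \ref{string} it sends the generators of $P$ into $P$, so $T_i(P)\subset P$. As $\sigma(P)=P$, we also have $T_i^{-1}(P)\subset P$. Thus the $T_i$ are automorphisms of $P$ which preserve $\mm$. It follows that $x_\beta^\ell=T(E_j^\ell)$ lies in $P\cap\U_\epsilon^+=P^+$ and in $\mm\setminus\mm^2$. Its degree is $\beta$.
\end{proof}

\section{The analytic loop group and its Poisson dual}\label{loop}

\subsection{The dual group}

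We recall the objects of \cite[Section 4]{dhr}. Let $G$ be a connected group with Lie algebra $\Glie$, with maximal torus $D$ and opposite maximal unipotent subgroups $U^\pm$. The analytic loop group consists of the germs of holomorphic maps from a punctured disc around $0$ to $G$. We only need two of its subgroups:
\begin{itemize}
\item $N^+$, the germs which are holomorphic at $0$, with value at $0$ in $U^+$;
\item $N^-$, the holomorphic maps on $\mathbb P^1\setminus\{0\}$ with value at $\infty$ in $U^-$.
\end{itemize}
The torus $\hat D=\operatorname{Hom}(X,\CC^*)$ has Lie algebra $\hd$. It acts on $N^\pm$ by conjugation and rescaling of $z$. The Poisson dual group is
$$H=\{(tu_+,\,u_-t^{-1})\mid t\in\hat D,\ u_\pm\in N^\pm\}\subset(\hat D\ltimes N^+)\times(\hat D\ltimes N^-).$$
In \cite{dhr}, $\hat D$ is written $D\times\CC^*\times\CC^*$, with coordinates $\Lambda,\Gamma$ on the last two factors. The central extension of the loop group splits over the subgroups involved.

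Keeping only the $m$-jets of $u_+$ at $0$ and of $u_-$ at $\infty$ maps $H$ onto a connected algebraic group $H_m$. (All jets occur, as one sees with products of exponentials of polynomials in $z^{\pm1}$.) The coordinate ring of $H$ is $\CC[H]=\bigcup_m\CC[H_m]$. In other words it is generated by the characters of $t$ and by the Taylor coefficients of the root and Cartan coordinates of $u_\pm$, as in \cite[Sections 6 and 7]{dhr}. It is a Hopf algebra.

\subsection{The Poisson bracket}

Let $\hg_{an}\supset\hg$ be the Lie algebra obtained by allowing analytic loops. The Manin triple consists of $\hg_{an}\oplus\hg_{an}$ with the form
$$\langle x'\oplus x'',y'\oplus y''\rangle=(x',y')-(x'',y''),$$
of the Lie algebra $\Hlie$ of $H$, and of the diagonal $\mathfrak K$. Let $\pi$ be the projection on $\Hlie$ along $\mathfrak K$. We regard $\hg$ as a subalgebra of $\mathfrak K$. The linear forms on $\Hlie$ which depend on a finite jet are exactly the $\langle x,\cdot\rangle$ with $x\in\hg$. So each $\phi\in\CC[H]$ has a gradient $\nabla\phi\in\CC[H]\otimes\hg$, defined by
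$$\langle\nabla\phi(h),\zeta\rangle=\frac{d}{ds}\Big|_{s=0}\phi(he^{s\zeta})\qquad(\zeta\in\Hlie).$$
The bracket attached to the Manin triple is
$$\{\phi,\psi\}(h)=\omega_h(\nabla\phi(h),\nabla\psi(h)),\qquad \omega_h(x,y)=\langle\pi\Ad_hx,\Ad_hy\rangle.$$
The next lemma is classical in finite dimension. We check that its proof applies here.

\begin{lem}\label{manin} $\CC[H]$ is a Poisson Hopf algebra, and $\dd\phi\mapsto\nabla\phi(1)$ is an isomorphism from its cotangent Lie algebra to $\hg$.
\end{lem}

\begin{proof}
For $x\in\hg$ write $\Ad_hx=x'\oplus x''$, and denote triangular components by subscripts $-,0,+$. The coadjoint action of $H$ is
$$h\cdot x=(1-\pi)\Ad_hx=x'_-+\tfrac12(x'_0+x''_0)+x''_+.$$
Each homogeneous component of $x'$ and $x''$ is a regular function of $h$. Since $N^+$ raises degrees and $N^-$ lowers them, $h\cdot x$ stays in a finite dimensional subspace of $\hg$. So $\omega_h(x,y)=-\langle h\cdot x,\Ad_hy\rangle$ is regular in $h$, and $\CC[H]$ is closed under the bracket.

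The form $\omega_h$ is skew because $\Hlie$ and $\mathfrak K$ are isotropic. The decomposition $\Ad_hx=\pi\Ad_hx+h\cdot x$ gives $\omega_{gh}(x,y)=\omega_h(x,y)+\omega_g(h\cdot x,h\cdot y)$, that is
\begin{equation}\label{mult}
\{\phi,\psi\}(gh)=\{\phi(g\,\cdot),\psi(g\,\cdot)\}(h)+\{\phi(\cdot\,h),\psi(\cdot\,h)\}(g).
\end{equation}
This says that $\Delta$ preserves brackets.

The map $\dd\phi\mapsto\nabla\phi(1)$ is bijective, as one sees on the groups $H_m$. We have $\omega_1=0$, and the derivative of $\omega_h(x,y)$ at $h=1$ along $\zeta$ is $\langle[\zeta,x],y\rangle=\langle\zeta,[x,y]\rangle$. Hence $\nabla\{\phi,\psi\}(1)=[\nabla\phi(1),\nabla\psi(1)]$.

It remains to see that the cyclic sum $J$ of $\{\{\phi,\psi\},\chi\}$ vanishes. It is a trivector field which satisfies the analogue of (\ref{mult}). By the Jacobi identity in $\hg$ it vanishes to second order at $1$. Differentiating in $g$ at $g=1$ shows that $J$ is left invariant, so $J=0$.
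\end{proof}

Let $\chi_i^\pm:N^\pm\to\CC$ be the regular homomorphism with differential $(\xi_i^\mp,\cdot)$. For $h=(tu_+,u_-t^{-1})$ we put
\begin{equation}\label{functions}
e_i(h)=-\chi_i^-(u_-),\qquad f_i(h)=\chi_i^+(u_+),\qquad k_\mu(h)=\mu(t).
\end{equation}

\begin{prop}\label{geom} The functions (\ref{functions}) form a Chevalley system in $\CC[H]$.
\end{prop}

\begin{proof}
The product $hh'$ has parameters $tt'$, $(t'^{-1}u_+t')u'_+$ and $u_-(t^{-1}u'_-t)$. As $\chi_i^\pm(t^{-1}ut)=\alpha_i(t)^{\mp1}\chi_i^\pm(u)$, we get (C1). The gradients of $e_i,f_i,k_\mu$ at $1$ are $\xi_i^+,\xi_i^-,\mu/2$, so (C3) follows from Lemma \ref{manin}.

Conjugation by the diagonal copy of $\hat D$ preserves the Manin triple. So the Poisson algebra $\CC[H]$ is graded, $\phi$ having degree $\nu$ if $\phi(t^{-1}ht)=\nu(t)\phi(h)$. Let $R^+$ (resp. $R^-$) be the algebra of regular functions of $u_-$ (resp. $u_+$). Then $\CC[H]=R^-\otimes\CC[X]\otimes R^+$ is a triangular decomposition, and $\dd R^\pm=\hn_\pm$.

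Let us check that $R^\pm$ is closed under the bracket. Let $S_\pm\subset H$ be the subgroup defined by $u_\mp=1$. Then $R^+$ consists of the right $S_+$-invariant functions, and $R^-$ of the left $S_-$-invariant functions. By (\ref{mult}), it suffices to show that $\{\phi,\psi\}$ vanishes on $S_\pm$ when $\phi,\psi$ are constant on $S_\pm$. The gradients of such functions at $s\in S_\pm$ lie in $\hn_\pm$. The pairs $x'\oplus x''$ with only positive (resp. negative) root components form an isotropic space, stable under $\Ad_s$ and $\pi$. So $\omega_s$ vanishes on $\hn_\pm$, as required.

The iterated brackets of the $e_i$ thus lie in $R^+$, and their differentials span $\hn_+$. They generate $R^+$ by Lemma \ref{tri}(iii). The same applies to the $f_i$ and $R^-$, which proves (C2).
\end{proof}

At this point we know that $P\simeq\CC[H]$. To identify $P$ with $Z_\epsilon$, we still have to find the imaginary root vectors in $P$.

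\section{Imaginary root vectors for $SL_2$}\label{sltwo}

In this section $\Glie=\mathfrak{sl}_2$, we write $\alpha=\alpha_1$, and we drop the index $i=1$ from the Drinfeld generators $x_m^\pm,h_m$. The elements
$$a_m=x_m^+\ (m\geq0),\qquad \eta_m=\Gamma^mh_m,\quad b_m=\Gamma^{2m}K_{-\alpha}x_m^-\ (m\geq1)$$
lie in $\U_A^+$. Up to sign, $a_m$ and $b_m$ are root vectors as in (c), of weights $m\delta+\alpha$ and $m\delta-\alpha$. In particular $a_0=E_1$ and $b_1=\pm E_0$. The Drinfeld relations \cite[Theorem 4.7]{be1} give
\begin{equation}\label{drinfeld}
\begin{gathered}
{}[\eta_r,\eta_s]=0,\qquad[\eta_r,a_m]=\frac{[2r]_q}{r}a_{m+r},\qquad[\eta_r,b_m]=-\frac{[2r]_q}{r}b_{m+r},\\
b_sa_m-q^{-2}a_mb_s\in A[\eta_1,\eta_2,\dots],\qquad a_{m+1}a_m=q^2a_ma_{m+1},\\
a_sa_m-q^2a_ma_s=q^2a_{s-1}a_{m+1}-a_{m+1}a_{s-1}\qquad(s\geq m+2).
\end{gathered}
\end{equation}
The $b_m$ satisfy the last two relations with $q^{-2}$ in place of $q^2$. For $r,s>0$ we also have
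\begin{equation}\label{heis}
[\eta_r,h_{-s}]=\delta_{r,s}\frac{[2s]_q}{s}\,\Gamma^s\,\frac{\Gamma^{2s}-\Gamma^{-2s}}{q-q^{-1}}.
\end{equation}

The monomials ordered by $a_0<a_1<\cdots<\eta_1<\eta_2<\cdots<b_2<b_1$ form a basis of $\U_q^+$ (\cite{da1}, \cite[Proposition 3]{be2}). The relations (\ref{drinfeld}) reorder any product with coefficients in $A$, and never increase the number of factors $a_m$. So these monomials are also bases of $\U_A^+$ and $\U_\epsilon^+$.

Let $\mm_+$ be the augmentation ideal of $P^+$.

\begin{prop}\label{imag} For $r\geq1$ we have $\eta_{r\ell}\in P^+$. Modulo $\mm_+^2$, it is a nonzero multiple of $\{a_0^\ell,b_r^\ell\}$.
\end{prop}

\begin{proof}
By Lemma \ref{realroots}, the element
$$y=\{a_0^\ell,b_r^\ell\}-a_0^\ell b_r^\ell$$
lies in $P^+$, and $\dd y$ spans $[\hg_\alpha,\hg_{r\delta-\alpha}]\neq0$. In particular $y$ is central, of weight $r\ell\delta$. By (\ref{drinfeld}), $b_r^\ell a_0^\ell-q^{-2\ell^2}a_0^\ell b_r^\ell$ is a combination of ordered monomials with fewer than $\ell$ factors $a_m$ in total. As $(1-q^{-2\ell^2})/\hbar$ specializes to $1$, the same is true of $y$.

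We show that no $a_m$ occurs in $y$. Let $B_m\subset\U_\epsilon^+$ be the span of the ordered monomials which do not involve $a_0,\dots,a_{m-1}$. By (\ref{drinfeld}) it is a subalgebra, and
$$va_m-\epsilon^{(\alpha,\gamma)}a_mv\in B_{m+1}\qquad\text{for $v\in B_{m+1}$ of weight $\gamma$},$$
since this holds for the generators of $B_{m+1}$ and passes to products. Suppose that $y\in B_m$. Write $y=\sum_{s=0}^ta_m^sy_s$ with $y_s\in B_{m+1}$, $y_t\neq0$ and $t<\ell$. The weight $\gamma$ of $y_t$ satisfies $(\alpha,\gamma)=-2t$. So the coefficient of $a_m^{t+1}$ in $a_my-ya_m=0$ is $(1-\epsilon^{-2t})y_t$. This forces $t=0$, that is $y\in B_{m+1}$. By induction $y$ lies in every $B_m$.

As its weight is a multiple of $\delta$, the element $y$ involves no $b_m$ either. So it is a polynomial in the $\eta_s$. It commutes with $h_{-s}$, so (\ref{heis}) and (a) give $\partial y/\partial\eta_s=0$ whenever $\ell$ does not divide $s$. Thus
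$$y=\kappa\,\eta_{r\ell}+y',$$
where $\kappa\in\CC$ and $y'$ is a polynomial in $\eta_\ell,\dots,\eta_{(r-1)\ell}$ without constant or linear term. By induction on $r$ we have $y'\in\mm_+^2$. Since $\dd y\neq0$ we get $\kappa\neq0$, and the result follows.
\end{proof}

\section{Realization of the center}\label{real}

We return to an arbitrary simple Lie algebra $\Glie$.

\begin{thm}\label{main} Let $\ell\geq3$ be odd and prime to the $r_i$. Then $Z_\epsilon$ is a central Hopf subalgebra of $\U_\epsilon(\hg)$, closed under the Poisson bracket. There is a unique isomorphism of Poisson Hopf algebras
$$Z_\epsilon\longrightarrow\CC[H]$$
which sends the elements $e_i,f_i,k_\mu$ of Section \ref{qaa} to the functions (\ref{functions}).
\end{thm}

\begin{proof}
By Propositions \ref{unique}, \ref{quantum} and \ref{geom}, the statement holds with $P$ in place of $Z_\epsilon$. We prove that $P=Z_\epsilon$.

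Let $1\leq i\leq n$. The Drinfeld generators with index $i$ are obtained from those of $\hat{\mathfrak{sl}}_2$ through a ring homomorphism
$$\rho_i:\U_q^+(\hat{\mathfrak{sl}}_2)\longrightarrow\U_q^+(\hg),\qquad \rho_i(q)=q_i$$
(\cite[Proposition 3.8, its corollary, and Section 4]{be1}). It sends $a_0$ to $E_i$ and, up to units of $A$, it sends $b_r$ to a root vector $x_{r\delta-\alpha_i}$ as in (c) and $\eta_r$ to $\eta_{i,r}$. So it specializes to a homomorphism $\U^+_{\epsilon_i}(\hat{\mathfrak{sl}}_2)\to\U_\epsilon^+(\hg)$.

As $\rho_i(\hbar)/\hbar$ specializes to $r_i$, we have $\{\rho_iu,\rho_iv\}=r_i\,\rho_i\{u,v\}$ for central elements $u,v$ with central images. By Lemma \ref{realroots}, $\rho_i$ sends $E_0^\ell$ and $E_1^\ell$ into $P^+$. Hence it maps the algebra $P^+$ of $\hat{\mathfrak{sl}}_2$ into that of $\hg$. Proposition \ref{imag} now shows that $\eta_{i,r\ell}\in P^+$ and that $\dd\eta_{i,r\ell}$ spans the line $[\hg_{\alpha_i},\hg_{r\delta-\alpha_i}]$.

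Together with Lemma \ref{realroots}, this shows that the $x_\beta^\ell$ ($\beta>0$) and the $\eta_{i,r\ell}$ ($r>0$) are homogeneous elements of $P^+$ whose differentials form a basis of $\hn_+$. By Lemma \ref{tri}(iii) they generate the algebra $P^+$. Their negative counterparts generate $P^-$. Finally $h_{i,r\ell}=k_{-r\delta/2}\,\eta_{i,r\ell}$ for $r>0$, and so $Z_\epsilon=P^-P^0P^+=P$.
\end{proof}

\begin{rem} The quantum Heisenberg algebra of \cite[Sections 3.1 and 5]{dhr} is not needed above, but the method applies to it. For $G=GL_1$, replace the simple roots by the $m\delta$ ($m\geq1$), and put
$$\xi_m^\pm=z^{\pm m},\qquad e_m=\ell(\epsilon-\epsilon^{-1})\Gamma^{m\ell}h_{m\ell},\qquad f_m=\ell(\epsilon-\epsilon^{-1})\Gamma^{-m\ell}h_{-m\ell}.$$
Then (C1), (\ref{brackets}) and $\{e_m,e_s\}=\{f_m,f_s\}=0$ are read from the definition of the algebra, and they give (C2) and (C3). Section \ref{loop} and Proposition \ref{unique} apply unchanged.
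\end{rem}

\section{Conclusion}\label{conc}

Both sides of Theorem \ref{main} have been recognized from the same data: the Lie algebra $\hg$ and the three coproducts in (C1). In particular the Poisson Hopf algebra $Z_\epsilon$ does not depend on $\epsilon$. In \cite{bk, dhr} this is proved first, by means of the Frobenius isomorphism; here it is a consequence of the theorem.

The description of the symplectic leaves of $H$ by $G$-bundles on an elliptic curve in \cite{dhr} is a separate statement about $H$, which is derived there from a theorem of Looijenga. We have not revisited it. Theorem \ref{main} is the result which carries that description over to central characters of $\U_\epsilon(\hg)$.

\begin{thebibliography}{DCKP}

\bibitem[AAY]{aay} {\bf N. Andruskiewitsch, I. Angiono and M. Yakimov}, {\it Poisson orders on large quantum groups}, arXiv:2008.11025

\bibitem[Be1]{be1} {\bf J. Beck}, {\it Braid group action and quantum affine algebras}, Comm. Math. Phys. {\bf 165}, 555--568 (1994)

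\bibitem[Be2]{be2} {\bf J. Beck}, {\it Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. {\bf 165}, 193--199 (1994)

\bibitem[BK]{bk} {\bf J. Beck and V. Kac}, {\it Finite-dimensional representations of quantum affine algebras at roots of unity}, J. Amer. Math. Soc. {\bf 9}, 391--423 (1996)

\bibitem[Da1]{da1} {\bf I. Damiani}, {\it A basis of type Poincar\'e-Birkhoff-Witt for the quantum algebra of $\widehat{\rm sl}(2)$}, J. Algebra {\bf 161}, 291--310 (1993)

\bibitem[Da2]{da2} {\bf I. Damiani}, {\it The highest coefficient of $\det H_\eta$ and the center of the specialization at odd roots of unity for untwisted affine quantum algebras}, J. Algebra {\bf 186}, 736--780 (1996)

\bibitem[DHR]{dhr} {\bf C. De Concini, D. Hernandez and N. Reshetikhin}, {\it Geometry of the analytic loop group}, Adv. Math. {\bf 238}, 290--321 (2013); section numbers refer to arXiv:0812.3540

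\bibitem[DCK]{dck} {\bf C. De Concini and V. Kac}, {\it Representations of quantum groups at roots of $1$}, Progr. Math. {\bf 92}, 471--506, Birkh\"auser (1990)

\bibitem[DCKP]{dckp} {\bf C. De Concini, V. Kac and C. Procesi}, {\it Quantum coadjoint action}, J. Amer. Math. Soc. {\bf 5}, 151--189 (1992)

\bibitem[DCP]{dcp} {\bf C. De Concini and C. Procesi}, {\it Quantum groups}, Lecture Notes in Math. {\bf 1565}, 31--140, Springer (1993)

\bibitem[Dr]{dr} {\bf V. Drinfeld}, {\it Quantum groups}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), 798--820, Amer. Math. Soc. (1987)

\bibitem[GG]{gg} {\bf G. A. Garc\'ia and F. Gavarini}, {\it Multiparameter quantum groups at roots of unity}, arXiv:1708.05760

\bibitem[Ga1]{ga1} {\bf F. Gavarini}, {\it Quantization of Poisson groups}, Pacific J. Math. {\bf 186}, 217--266 (1998)

\bibitem[Ga2]{ga2} {\bf F. Gavarini}, {\it Dual affine quantum groups}, Math. Z. {\bf 234}, 9--52 (2000)

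\bibitem[Ja]{ja} {\bf J. C. Jantzen}, {\it Lectures on quantum groups}, Graduate Studies in Mathematics {\bf 6}, Amer. Math. Soc. (1996)

\bibitem[Ka]{kac} {\bf V. Kac}, {\it Infinite dimensional Lie algebras}, 3rd edition, Cambridge University Press (1990)

\bibitem[LTV]{ltv} {\bf I. Losev, A. Tsymbaliuk and T. Vu}, {\it On De Concini-Kac forms of quantum groups}, arXiv:2601.06696

\bibitem[Lu]{lu} {\bf G. Lusztig}, {\it Introduction to quantum groups}, Progr. Math. {\bf 110}, Birkh\"auser (1993)

\bibitem[Ta]{ta} {\bf T. Tanisaki}, {\it Poisson Hopf algebras associated to quantized enveloping algebras}, arXiv:0802.1590

\end{thebibliography}

\end{document}
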